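\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\I}{\operatorname{I}}
\newcommand{\J}{\operatorname{J}}
\newcommand{\Ent}{\operatorname{H}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\un}[1]{\mathbf 1_{#1}}

\title[Exact large deviations for a random speed particle]{Exact large deviations for a random speed particle in a box}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the empirical measure of a free particle which receives a new random speed at each collision with a wall. In dimension one, Lefevere, Mariani and Zambotti proved large deviations upper and lower bounds, which differ when the speed law oscillates near zero. We find the exact exponential asymptotics for every speed law. A large deviations principle holds along times $t_k$ if and only if one holds for a single speed multiplied by $t_k$, and the rate is explicit. This gives the optimal lower bound, which can be strictly better than the known one. We also characterize the sets of limit rates that can occur, as chain transitive sets of a scaling flow. The exact asymptotics extend to boxes of any dimension, including polytopes, with diffusely reflecting walls at a non-uniform temperature.
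\end{abstract}

\maketitle

\section{Introduction}

A particle crosses the interval $[0,1[$ at constant speed. Whenever it arrives at $1$, it is put back at $0$ with a fresh speed, drawn from a law $\phi$ independently of the past. Lefevere, Mariani and Zambotti \cite{LMZ} studied the empirical measure $\mu_t$ of the position and momentum in this model of a hot wall. They obtained a large deviations upper bound and a lower bound, whose rates agree exactly when two tail exponents of $\phi$ agree. In this paper we close the gap for every $\phi$, we describe all the ways in which the large deviations principle can fail, and we carry the analysis over to boxes of general shape.

\subsection{The role of the last flight}
The flights completed before time $t$ obey a large deviations principle whatever $\phi$ is. Indeed, if slow speeds are likely only on a sparse set of scales, the particle can repeat many times a flight of a convenient scale. The flight in progress at time $t$ cannot be imitated in this way. If it has lasted a time $\alpha t$ and covered a distance $\ell<1$, then its speed is $\ell/(\alpha t)$, and this number can be read from $\mu_t$. We shall see that all the oscillations of the law of $\mu_t$ come from this one random variable.

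\subsection{Setting and notation}
Let $\phi$ be any probability measure on $]0,\infty[$, and let $(v_i)_{i\ge1}$ be i.i.d.\ with law $\phi$. The particle starts from a fixed point $(q_0,p_0)\in[0,1[\,\times\,]0,\infty[$, and has speed $v_i$ after its $i$-th arrival at $1$. If $(q_s,p_s)$ is its state at time $s$, we set
\[
\mu_t:=\frac1t\int_0^t\delta_{(q_s,p_s)}\,ds\in\mc P:=\mc P([0,1[\,\times\R_+),
\]
and we call $\mathbf P_t$ the law of $\mu_t$. Spaces of measures carry the narrow topology, metrized by the bounded Lipschitz distance. We write $\mu(f)$ for an integral, $|\mu|$ for the total mass and $\Ent$ for the relative entropy. Our conventions are
\[
0\cdot\infty=0,\qquad 1/0=\infty,\qquad 1/\infty=0,\qquad a/b=a\cdot(1/b).
\]
Large deviations bounds are understood as in \cite{DZ}. Rates are lower semicontinuous, and a rate is \emph{good} if its sublevel sets are compact. The speed is always $t$, or $t_k$ along a sequence $t_k\to\infty$.

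\subsection{Large deviations rates}
We need three exponents:
\[
\xi:=\sup\{\lambda:\phi(e^{\lambda/p})<\infty\},\qquad
\hat\xi:=-\varliminf_{\eps\downarrow0}\eps\log\phi(]0,\eps]),
\]
\[
\bar\xi:=-\lim_{\delta\downarrow0}\varliminf_{\eps\downarrow0}\eps\log\phi([\eps(1-\delta),\eps(1+\delta)[).
\]
They satisfy $0\le\xi\le\hat\xi\le\bar\xi\le\infty$. Let $\lambda_\ell$ be the uniform law on $[0,\ell[$, with $\lambda_0=\delta_0$. As in \cite{LMZ}, let $\Omega\subset\mc P$ be the set of measures
\begin{equation}\label{e:omega}
\mu=\alpha_1\,dq\,\pi(dp)+\alpha_2\,dq\,\delta_0(dp)+\alpha_3\,\lambda_\ell(dq)\,\delta_0(dp),
\end{equation}
where the $\alpha_i\ge0$ sum to one, $\ell\in[0,1[$, and $\pi$ is a probability measure on $]0,\infty[$ with finite mean. The three summands are determined by $\mu$. We put $\tilde\pi(dp):=p\,\pi(dp)/\pi(p)$.

\begin{definition}
Let $\mc G$ be the set of lower semicontinuous $G:[0,\infty]\to[0,\infty]$ with $G(\infty)=0$. For $G\in\mc G$ and $\mu$ as in \eqref{e:omega},
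\begin{equation}\label{e:IG}
\I_G(\mu):=\mu(p)\Ent(\tilde\pi\,|\,\phi)+\alpha_2\,\xi+G(\ell/\alpha_3),
\end{equation}
where the last term is $0$ if $\alpha_3=0$. Outside $\Omega$ we set $\I_G:=\infty$.
\end{definition}

The upper rate $\I$ of \cite{LMZ} corresponds to $G(u)=\xi/u$, and the lower rate $\bar\I$ to $G(u)=\bar\xi/u$.

We give $\mc G$ the topology of $\Gamma$-convergence \cite{DM}. It is induced by the Hausdorff distance $d$ between the epigraphs $E(G):=\{(u,h):h\ge G(u)\}$ in the compact square $[0,\infty]^2$, and it makes $\mc G$ compact. On the square we use the metric $\max(|e^{-u}-e^{-u'}|,|e^{-h}-e^{-h'}|)$, also denoted by $d$. The group $]0,\infty[$ acts continuously on $\mc G$ by
\[
(\Theta_sG)(u):=s^{-1}G(u/s).
\]

\begin{definition}
We call $G\in\mc G$ the \emph{profile} of $\phi$ along $(t_k)$ if the laws of $t_kv_1$ satisfy a large deviations principle on $[0,\infty]$ with rate $G$. The set of all profiles of $\phi$ is denoted by $\mc L(\phi)$.
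\end{definition}

By Lemma~\ref{l:profile} below, the profiles are the limit points as $t\to\infty$ of the explicit functions $G_t\in\mc G$ given by
\[
G_t(u):=-\frac1t\log\phi\big(\{v:|tv-u|\le1/t\}\big),\qquad u<\infty.
\]

\subsection{Main results}
The first theorem needs no assumption on $\phi$.

\begin{theorem}\label{t:main}
For every $F\in C_b(\mc P)$,
\begin{equation}\label{e:laplace}
\lim_{t\to\infty}\Big[\frac1t\log\E\, e^{tF(\mu_t)}-\sup_{\mu\in\mc P}\big(F(\mu)-\I_{G_t}(\mu)\big)\Big]=0.
\end{equation}
A sequence $(\mathbf P_{t_k})$ satisfies a large deviations principle if and only if $\phi$ has a profile $G$ along $(t_k)$. The rate is then $\I_G$, and it is good.
\end{theorem}

Next we identify the best bounds that hold along all times. Let
\[
\hat\I:=\I_{\hat G},\qquad \hat G(u):=\bar\xi/u\ \text{ for }u>0,\qquad \hat G(0):=\hat\xi\cdot\infty.
\]

\begin{theorem}\label{t:opt}
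The smallest rate with which $(\mathbf P_t)_{t>0}$ satisfies the lower bound is $\hat\I$. The largest rate with which it satisfies the upper bound is $\I$. We have $\hat\I\le\bar\I$, and $\hat\I\neq\bar\I$ if and only if $\hat\xi=0<\bar\xi$.
\end{theorem}

\begin{example}
For $\phi=\sum_{j\ge1}2^{-j}\delta_{2^{-j}}$ we have $\hat\xi=0$ and $\bar\xi=\infty$. Hence $\bar\I(\delta_{(0,0)})=\infty$, whereas $\hat\I(\delta_{(0,0)})=0$.

For the law $\phi\propto\sum_{j\ge0}e^{-2^j}\delta_{2^{-j}}$ considered in \cite{LMZ}, the profile along $t_k=s2^k$ equals $1/u$ for $u\in s2^{\mathbb Z}$, and is infinite elsewhere on $[0,\infty[$. Thus $\mc L(\phi)$ is a periodic orbit of $\Theta$, and neither $\I$ nor $\bar\I$ is the rate along any sequence.
\end{example}

By Theorem~\ref{t:main}, the limit rates of $(\mathbf P_t)$ are in bijection with $\mc L(\phi)$. It remains to say which sets arise in this way. A $\Theta$-invariant set $\mc L\subset\mc G$ is called \emph{chain transitive} if, for all $G,G'\in\mc L$ and $\eps>0$, there are $n\ge1$, elements $G=G^0,G^1,\dots,G^n=G'$ of $\mc L$ and $s_1,\dots,s_n\in[2,4]$ such that $d(\Theta_{s_i}G^{i-1},G^i)<\eps$ for all $i$.

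\begin{theorem}\label{t:limit}
A set $\mc L\subset\mc G$ equals $\mc L(\phi)$ for some $\phi$ if and only if it is non-empty, compact, $\Theta$-invariant, chain transitive, and
\begin{equation}\label{e:star}
\inf_{G\in\mc L}G(1)=0\qquad\text{or}\qquad G(0)=\infty\ \text{ for all }G\in\mc L.
\end{equation}
\end{theorem}

Every profile satisfies $G(u)\ge\xi/u$. There is no other constraint, and a single law can display all the possibilities.

\begin{cor}\label{c:univ}
For every $\xi_0\in[0,\infty]$ there is a law $\phi$ with $\xi=\xi_0$ such that, for each $G\in\mc G$ satisfying $G(u)\ge\xi_0/u$ for all $u$, the family $(\mathbf P_t)$ obeys a large deviations principle with rate $\I_G$ along some sequence of times.
\end{cor}

\subsection{Boxes of general shape}\label{s:box}
Let $D\subset\R^d$, $d\ge2$, be bounded, open and connected. Assume that $W:=\partial D$ is Lipschitz, and of class $C^1$ on a relatively open set $W_0$ of full surface measure. Smooth domains and convex polytopes are examples. Fix a continuous $\theta:W\to\,]0,\infty[$.

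The particle starts from a point of $W_0$ and moves in straight lines. When it leaves the wall for the $i$-th time, from a point $x$, its speed is $\theta(x)v_i$. Its direction is chosen independently, with density $\gamma(\cos\varphi_x)$ on the inward half-sphere. Here $\varphi_x$ is the angle with the inner normal, and $\gamma:\,]0,1]\to\,]0,\infty[$ is bounded and continuous. We define $\mu_t$ and $\mathbf P_t$ as before, now with $\mc P:=\mc P(\bar D\times\R^d)$.

Let $m$ be the normalized surface measure. By \cite[Section 2.3]{CPSV}, the collision points form a Markov chain on $W_0$ with kernel $K(x,dy)=\kappa(x,y)\,m(dy)$. The density is
\[
\kappa(x,y)=|\partial D|\,\frac{\gamma(\cos\varphi_x)\cos\varphi_y}{|x-y|^{d-1}}
\]
if $x,y\in W_0$, the open segment between them lies in $D$, and its angles $\varphi_x,\varphi_y$ with the inner normals are less than $\pi/2$. Otherwise $\kappa(x,y)=0$.

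Let $\mc C$ be the closure of $\{\kappa>0\}$. Its elements $c=(x,y)$ are called \emph{chords}. A \emph{flight} is a point $z=(c,v)$ of $Z:=\mc C\times\R_+$, and we put
\begin{equation}\label{e:flight}
\rho(c):=\frac{|y-x|}{\theta(x)},\qquad \tau(z):=\frac{\rho(c)}v,\qquad
\Lambda_{z,\ell}:=\int_0^1\delta_{\left(x+s\ell(y-x),\ v(y-x)/\rho(c)\right)}\,ds,
\end{equation}
the velocity being $0$ if $\rho(c)=0$. Thus $\tau$ is the duration of the flight, and $\Lambda_{z,\ell}$ is the empirical measure of its initial fraction $\ell$.

Let $\mc M$ be the space of finite measures on $Z$. For a measure $Q$ on $Z$, let $Q_1,Q_2$ be its marginals in $x$ and $y$, and let $\widehat Q:=Q_1(dx)K(x,dy)\phi(dv)$. Set
\[
\mc H(Q):=\int\log\frac{dQ}{d\widehat Q}\,dQ\qquad\text{if $Q\in\mc M$, $Q_1=Q_2$ and $Q\ll\widehat Q$},
\]
and $\mc H(Q):=\infty$ otherwise. For $\nu\in\mc M$ define
\begin{equation}\label{e:J}
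Q^\nu:=\frac v\rho\,\un{\{v>0\}}\,\nu,\qquad
\J(\nu):=\mc H(Q^\nu)+\xi\,\nu\big(\rho^{-1}\un{\{v=0\}}\big).
\end{equation}
Finally,
\begin{equation}\label{e:IGbox}
\I_G(\mu):=\inf\Big\{\J(\nu)+G(u)\ :\ \mu=\int\Lambda_{z,1}\,\nu(dz)+\alpha\,\Lambda_{(c,0),\ell}\Big\},
\end{equation}
where $\alpha=1-|\nu|$ and one of the following holds:
\begin{equation}\label{e:reduced}
\alpha=0,\ u=\infty;\qquad\text{or}\qquad \alpha>0,\ \rho(c)>0,\ \ell\in[0,1[,\ u=\ell\rho(c)/\alpha.
\end{equation}

\begin{theorem}\label{t:box}
In the box $D$, formula \eqref{e:laplace} holds for every $\phi$. If $\phi$ has profile $G$ along $(t_k)$, then $(\mathbf P_{t_k})$ satisfies a large deviations principle with good rate $\I_G$.

More precisely, $(\mathbf P_{t_k})$ satisfies a large deviations principle if and only if all limit points of $(G_{t_k})$ agree on $]0,\infty[$ and, in case $(x,x)\notin\mc C$ for some $x\in W$, also at $0$. The whole family $(\mathbf P_t)_{t>0}$ satisfies one if and only if $\xi=\bar\xi$.
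\end{theorem}

Maxwellian walls at a continuous temperature $T(x)>0$ correspond to $\theta=\sqrt T$, $\gamma(s)\propto s$ and $\phi(dv)\propto v^de^{-v^2/2}dv$. In that case $\xi=\bar\xi=0$, so the principle holds with $G\equiv0$.

\subsection{A comparison with previous work}
The main theorem of \cite{LMZ} consists of the bounds with rates $\I$ and $\bar\I$, together with the criterion $\xi=\bar\xi$. It is contained in Theorem~\ref{t:opt}, and our proofs do not use it. Optimality is discussed in \cite[Section 6]{LMZ} at certain measures with $0<\ell<1$; our improvement of the lower bound takes place at $\ell=0$. The idea of producing the term $\alpha_3$ by one slow flight comes from \cite{LMZ}.

Large deviations principles with arbitrary waiting times are known for recurrence times \cite{LMZr}, for i.i.d.\ marks in a Polish space \cite{MZ1}, and for countable Markov renewal processes \cite{MZ2}. Those observables do not record the completed fraction of a very long last flight. The functional $\J$ and our treatment of completed flights are modelled on these papers, and $\mc H$ is the entropy of Donsker--Varadhan theory for pairs \cite[Section 6.5]{DZ}. For renewal-reward processes, Zamparo \cite{Z} proves upper and lower bounds in terms of the exponents $\xi$ and $\hat\xi$; the two rates may again differ.

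That an exponentially tight family has subsequences obeying a large deviations principle is a general fact \cite{OV}. Our contribution is to identify these subsequences and their rates. The description of limit sets of a scaling flow by chain recurrence goes back to Azarin and Giner, for subharmonic functions; see \cite[Chapter 4]{Az}. The necessity of chain transitivity is the argument of \cite{BH}. What is particular to Theorem~\ref{t:limit} is the value $G(0)$, which depends on all smaller scales at once. Corollary~\ref{c:univ} is an analogue of Doeblin's universal laws \cite{Do}. The ergodic theory of the collision chain in a box is taken from \cite{CPSV}. We do not consider speeds other than $t$, nor random initial velocities with a law different from the emission law.

\section{The rate functionals}

\subsection{Profiles}
Let $h_j:=-\log\phi(\{v:j\le1/v<j+1\})$. The root test for the series $\sum_je^{\lambda j-h_j}$ gives
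\begin{equation}\label{e:hj}
\varliminf_{j\to\infty}h_j/j=\xi.
\end{equation}

\begin{lemma}\label{l:profile}
\begin{enumerate}
\item[(a)] $G$ is the profile along $(t_k)$ if and only if $G_{t_k}\to G$. In particular $\mc L(\phi)$ is non-empty and compact, and every sequence of times has a subsequence with a profile.
\item[(b)] If $G$ is the profile along $(t_k)$ and $s_k\to s\in\,]0,\infty[$, then $\Theta_sG$ is the profile along $(s_kt_k)$.
\item[(c)] For all $u\in[0,\infty]$, $\ \inf_{G\in\mc L(\phi)}G(u)=\xi/u$ and $\sup_{G\in\mc L(\phi)}G(u)=\hat G(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $r_t(O):=-t^{-1}\log\bbP(tv_1\in O)$. Since $[0,\infty]$ is compact, $G$ is the profile along $(t_k)$ if and only if, for all $u$,
\begin{equation}\label{e:local}
G(u)=\sup_{O\ni u}\varliminf_kr_{t_k}(O)=\sup_{O\ni u}\varlimsup_kr_{t_k}(O),
\end{equation}
where $O$ runs over the neighbourhoods of $u$ \cite[Theorems 4.1.11 and 4.1.18]{DZ}. The same identities, with $\inf_OG_t$ in place of $r_t(O)$, define $\Gamma$-convergence. At $u=\infty$ all these limits vanish. If $O$ is a bounded interval and $O'$ is its closed $1/t$-neighbourhood, then for $t\ge1$
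\[
\bbP(tv_1\in O)\le C_O\,t\,e^{-t\inf_OG_t},\qquad e^{-t\inf_OG_t}\le\bbP(tv_1\in O').
\]
This proves (a). Statement (b) follows directly from \eqref{e:local}.

By (b), it is enough to prove (c) for $u=0$ and $u=1$. If $\lambda\ge0$ and $\phi(e^{\lambda/p})<\infty$, then $\bbP(tv_1\le b)\le Ce^{-\lambda t/b}$. So every profile satisfies $G(u)\ge\xi/u$. Suppose $\xi<\infty$, and choose $j_k\to\infty$ with $h_{j_k}/j_k\to\xi$. A profile along a subsequence of $t_k=j_k$ has $G(1)\le\xi$. If $\xi=0$, take instead $t_k=(j_k(1+h_{j_k}))^{1/2}$. Then $h_{j_k}\ll t_k\ll j_k$, and we obtain a profile with $G(0)=0$. This gives the infimum.

For the supremum, we claim that
\[
\sup_{G\in\mc L(\phi)}G(u)=\sup_{O\ni u}\varlimsup_{t\to\infty}r_t(O).
\]
The inequality $\le$ follows from \eqref{e:local}. For the other one, fix $O$, choose times which realize the $\varlimsup$ and have a profile, and use \eqref{e:local} again. The right-hand side equals $\bar\xi$ at $u=1$, and $\sup_{\delta>0}\hat\xi/\delta=\hat\xi\cdot\infty$ at $u=0$.
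\end{proof}

\subsection{A common framework}
We treat the interval and the box together. Let $W$ be a compact metric space, $m$ a probability measure on $W$ with full support, and $W_0$ an open set with $m(W_0)=1$. Let $\theta:W\to\,]0,\infty[$ and $\mathsf e,\mathsf a:W\to\R^d$ be continuous. A flight along $c=(x,y)$ goes from the emission point $\mathsf e(x)$ to the absorption point $\mathsf a(y)$. Accordingly, in \eqref{e:flight} we replace the positions $x$ and $y$ by $\mathsf e(x)$ and $\mathsf a(y)$. We assume:
\begin{enumerate}
\item[(H1)] $\rho(x,y)=0$ implies $x=y$.
\item[(H2)] $K(x,dy)=\kappa(x,y)m(dy)$ is a Markov kernel on $W_0$. The density $\kappa$ is lower semicontinuous on $W^2$, vanishes outside $W_0^2\cap\{\rho>0\}$, and is bounded on $\{\rho\ge\delta\}$ for each $\delta>0$.
\item[(H3)] $K$ has an invariant probability measure $m_*$ equivalent to $m$, and $K^n(x,\cdot)\to m_*$ in total variation, uniformly in $x\in W_0$.
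\end{enumerate}
All the definitions of Section~\ref{s:box} keep their meaning. The measure $\bar m:=m_*(dx)K(x,dy)$ has support $\mc C$.

For the box, $\mathsf e$ and $\mathsf a$ are the identity and (H3) is \cite[Theorem 2.1]{CPSV}. To check (H2), consider a segment in $D$ which meets $W_0$ transversally at both ends. It keeps these properties when its ends move slightly along $W$. Hence $\{\kappa>0\}$ is open, and $\kappa$ is continuous on this set.

For the interval, $W$ is a single point, $\mathsf e=0$, $\mathsf a=1$ and $\theta=\kappa=1$. Then $\Lambda_{v,\ell}=\lambda_\ell\otimes\delta_v$, and the decomposition in \eqref{e:IGbox} is \eqref{e:omega}, with $\nu=\alpha_1\pi+\alpha_2\delta_0$ and $\alpha=\alpha_3$. Since $Q^\nu=\mu(p)\tilde\pi$, formula \eqref{e:IGbox} reduces to \eqref{e:IG}.

Sections~\ref{s:prel}--\ref{s:lower} are devoted to the following statement.

\begin{theorem}\label{t:gen}
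Assume {\rm(H1)--(H3)}. If $G$ is the profile along $(t_k)$, then $(\mathbf P_{t_k})$ satisfies a large deviations principle with good rate $\I_G$. Moreover \eqref{e:laplace} holds.
\end{theorem}

\subsection{A closed set of parameters}
If $Q\ll\widehat Q$, then $Q$ is carried by $\{\kappa>0,\,v>0\}$ and $|\widehat Q|=|Q|$. Hence $\mc H\ge0$. By the joint convexity of the entropy, $\mc H$ is subadditive and positively homogeneous. Note also that $\J(\nu)<\infty$ implies $\nu(\rho=0,\,v>0)=0$.

Let $\mc A$ be the set of $X=(\nu,c,\ell,u)\in\mc M\times\mc C\times[0,1]\times[0,\infty]$ such that $\alpha:=1-|\nu|\ge0$ and
\[
\alpha u=\ell\rho(c)\ \text{ if }u<\infty,\qquad \alpha=0\ \text{ if }u=\infty.
\]
This set is closed, because $\rho$ is bounded. We call $X\in\mc A$ \emph{reduced} if \eqref{e:reduced} holds. Define $\Phi:\mc A\to\mc P$ by
\[
\Phi(X):=\int\Lambda_{z,1}\,\nu(dz)+\alpha\,\Lambda_{(c,0),\ell}.
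\]

\begin{lemma}\label{l:Phi}
$\Phi$ is continuous at every $X$ with $\J(\nu)<\infty$. If $G\in\mc L(\phi)$, then
\[
\I_G(\mu)=\inf\{\J(\nu)+G(u):X\in\mc A,\ \Phi(X)=\mu\}.
\]
\end{lemma}

\begin{proof}
The velocity in \eqref{e:flight} has norm at most $\theta(x)v$. So $(z,\ell)\mapsto\Lambda_{z,\ell}$ is continuous outside $\{\rho=0,\,v>0\}$, and the first claim follows.

By definition, $\I_G$ is the above infimum restricted to reduced $X$. Let $X$ be not reduced. Then either $\alpha=0$, or $\alpha>0$ and $\rho(c)=u=0$, or $\alpha>0$, $\ell=1$ and $u=\rho(c)/\alpha$. In each case $(\nu+\alpha\delta_{(c,0)},c,\ell,\infty)$ is reduced and has the same image under $\Phi$. By Lemma~\ref{l:profile}(c),
\[
\J(\nu+\alpha\delta_{(c,0)})=\J(\nu)+\alpha\xi/\rho(c)\le\J(\nu)+G(u).\qedhere
\]
\end{proof}

\section{Preliminary estimates}\label{s:prel}

\subsection{Completed flights and the last flight}
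A deterministic initial delay changes $\mu_t$ by $O(1/t)$ in total variation. We may therefore assume that the particle is emitted at time $0$ from some $x_0\in W_0$. Let $(x_n)$ be the chain with kernel $K$; it is independent of $(v_n)$. Put
\[
c_n:=(x_{n-1},x_n),\qquad z_n:=(c_n,v_n),\qquad \tau_n:=\tau(z_n),\qquad S_n:=\tau_1+\dots+\tau_n,
\]
and $N_t:=\max\{n\ge0:S_n\le t\}$. This is a.s.\ finite by Lemma~\ref{l:moment} below. We shall use
\[
Q_{t,n}:=\frac1t\sum_{i=1}^n\delta_{z_i},\qquad \nu_{t,n}:=\tau\,Q_{t,n},\qquad
\mathbf U_t(\cdot):=\sum_{n\ge0}\bbP(\nu_{t,n}\in\cdot).
\]
With $N=N_t$ and $\ell_t:=(t-S_N)/\tau_{N+1}$, the point
\[
X_t:=(\nu_{t,N},\,c_{N+1},\,\ell_t,\,tv_{N+1})
\]
belongs to $\mc A$, and
\[
\mu_t=\int\Lambda_{z,1}\,\nu_{t,N}(dz)+(1-S_N/t)\,\Lambda_{z_{N+1},\ell_t}.
\]
Thus $\Phi(X_t)$ is obtained from $\mu_t$ by setting the last velocity to zero. Since $(1-S_N/t)v_{N+1}=\ell_t\rho(c_{N+1})/t$, we have a deterministic bound
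\begin{equation}\label{e:equiv}
\operatorname{dist}\big(\mu_t,\Phi(X_t)\big)\le C/t.
\end{equation}

\subsection{An exponential moment}
Fix a continuous $\chi:\R_+\to[1,\infty[$ which tends to infinity and satisfies $\phi(e^\chi)<\infty$.

\begin{lemma}\label{l:moment}
There is $\eps_0>0$ such that
$\sum_{n\ge0}\E\exp\big(\eps_0\sum_{i=1}^n\chi(v_i)-S_n\big)<\infty$.
\end{lemma}

\begin{proof}
For small $\delta>0$, the set of $x$ such that $K(x,\{y:\rho(x,y)\ge\delta\})\ge1/2$ has positive measure. By (H3), there is $r$ with $\inf_{x\in W_0}\bbP_x(\rho(c_r)\ge\delta)>0$. Hence $\sup_x\E_xe^{-2S_r}<1$, and the Markov property gives $\E e^{-2S_n}\le Ce^{-bn}$ for some $b>0$. Choose $\eps_0$ with $\phi(e^{2\eps_0\chi})<e^b$, and apply the Cauchy--Schwarz inequality.
\end{proof}

\section{Upper bound at speed $t$}

\subsection{A variational formula}
Let $\mc F$ be the set of $F\in C_b(Z)$ such that
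\[
\int K(x,dy)\,\phi(dv)\,e^{F(x,y,v)}\le1\qquad\text{for all }x\in W_0.
\]

\begin{lemma}\label{l:dual}
Let $Q,\nu\in\mc M$ satisfy $Q_1=Q_2$ and $v\,\nu=\rho\,Q$. Then $\sup_{F\in\mc F}Q(F)\ge\mc H(Q^\nu)$.
\end{lemma}

\begin{proof}
We may assume that the supremum $s$ is finite. The relation $v\nu=\rho Q$ gives $Q^\nu=\un{\{\rho>0\}}Q$. By (H1), $Q-Q^\nu$ is carried by $\{x=y\}$. So every measure between $Q^\nu$ and $Q$ has equal marginals.

We first show that the marginals of $Q^\nu$ do not charge the closed $m$-null set $W\setminus W_0$. Fix $\delta,L>0$, and a continuous $g$ on $\mc C$ with $\un{\{\rho\ge2\delta\}}\le g\le\un{\{\rho\ge\delta\}}$. Choose a continuous $f:W\to[0,1]$, equal to $1$ on $W\setminus W_0$, such that
\[
e^L\,m(f>0)\sup_{\{\rho\ge\delta\}}\kappa\le1.
\]
Then $Lg(x,y)f(y)-1$ belongs to $\mc F$, whence $L\,Q(\rho\ge2\delta,\ y\notin W_0)\le s+|Q|$. Letting $L\to\infty$ and then $\delta\to0$ proves the claim. Consequently $Q':=\un{\{x\in W_0\}}Q$ lies between $Q^\nu$ and $Q$.

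Now let $f\in C_c(W_0\times W\times\R_+)$, and put
\[
\bar f(x):=\log\int K(x,dy)\,\phi(dv)\,e^{f(x,y,v)},\qquad x\in W_0.
\]
If $x_n\to x$ in $W_0$, then $(\kappa(x,\cdot)-\kappa(x_n,\cdot))^+\to0$ pointwise, by lower semicontinuity. As these are probability densities, $\kappa(x_n,\cdot)\to\kappa(x,\cdot)$ in $L^1(m)$. Hence $\bar f\in C_c(W_0)$. After extension by zero, $f-\bar f\in\mc F$. Using $\log a\le a-1$, we get
\[
s\ge Q'(f)-Q'_1(\bar f)\ge Q'(f)-\widehat{Q'}(e^f-1).
\]
The measures $Q'$ and $\widehat{Q'}$ have the same mass, so the supremum of the right-hand side over $f$ is their relative entropy. Therefore $\mc H(Q')\le s$. In particular $Q'$ does not charge $\{\rho=0\}$, that is, $Q'=Q^\nu$.
\end{proof}

\subsection{Exponential tightness and the local bound}

\begin{prop}\label{p:upper}
Let $b\in\R$.
\begin{enumerate}
\item[(a)] There is a compact set $\mc K\subset\mc M$ with $\varlimsup_t\frac1t\log\mathbf U_t(\{|\nu|\le2\}\setminus\mc K)\le-b$.
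\item[(b)] If $|\nu|\le1$ and $\J(\nu)>b$, there is an open $V\ni\nu$ with $\varlimsup_t\frac1t\log\mathbf U_t(V)\le-b$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $M>0$ with $\eps_0M-2\ge b$, and let
\[
\mc K':=\{(Q,\nu)\in\mc M^2:Q(\chi)\le M,\ |\nu|\le2,\ v\nu=\rho Q\}.
\]
On this set $\nu(v)\le M\max\rho$, so it is tight. It is also closed, as one sees by testing the last relation against $C_c(Z)$. Hence it is compact. By Lemma~\ref{l:moment} and Markov's inequality,
\begin{equation}\label{e:tight}
\sum_n\bbP\big(|\nu_{t,n}|\le2,\ (Q_{t,n},\nu_{t,n})\notin\mc K'\big)\le Ce^{-bt}.
\end{equation}
This gives (a), with $\mc K$ the projection of $\mc K'$.

Fix $\nu$ as in (b). We claim that each point $(Q,\nu)\in\mc K'$ has an open neighbourhood $\mc N$ such that, for large $t$,
\begin{equation}\label{e:nbhd}
\sum_n\bbP\big((Q_{t,n},\nu_{t,n})\in\mc N\big)\le Ce^{-bt}.
\end{equation}
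If $Q_1\ne Q_2$ this is clear, because the two marginals of $Q_{t,n}$ differ by at most $2/t$ in total variation. Otherwise, Lemma~\ref{l:dual} provides $F\in\mc F$, $\eps>0$ and $\lambda\ge0$ such that $\phi(e^{\lambda/v})<\infty$ and
\[
Q(F-\eps)+\lambda\,\nu\big(\rho^{-1}\un{\{v=0\}}\big)>b.
\]
Let $\zeta(v):=(1-v/\delta)^+$. For $\delta$ small and all $x\in W_0$,
\[
\int K(x,dy)\phi(dv)\,e^{F-\eps+\lambda\zeta(v)/v}\le e^{-\eps}+e^{\|F\|_\infty}\phi\big(e^{\lambda/v}\un{\{v<\delta\}}\big)=:a<1.
\]
The functional $\Psi(Q',\nu'):=Q'(F-\eps)+\lambda\nu'(\zeta/\rho)$ is lower semicontinuous, and $\Psi(Q,\nu)>b$. Moreover
\[
\E\,e^{t\Psi(Q_{t,n},\nu_{t,n})}=\E\prod_{i=1}^ne^{F(z_i)-\eps+\lambda\zeta(v_i)/v_i}\le a^n.
\]
So $\mc N:=\{\Psi>b\}$ satisfies \eqref{e:nbhd}.

Cover the compact fibre of $\mc K'$ above $\nu$ by finitely many such sets $\mc N$. The uncovered part of $\mc K'$ is compact, and its projection does not contain $\nu$. Let $V$ be the complement of this projection in $\{\nu':|\nu'|<2\}$. Then (b) follows from \eqref{e:tight} and \eqref{e:nbhd}.
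\end{proof}

\section{Lower bound at speed $t$}\label{s:lower}

\subsection{An approximation lemma}
Fix $v_*>0$ with $\phi([v_*,\infty[)>0$. Let $\phi_*:=\phi(\,\cdot\,|\,[v_*,\infty[)$ and $Q^*:=\bar m\otimes\phi_*$. We call $Q$ \emph{admissible} if $\mc H(Q)<\infty$ and $Q(\tau)<\infty$. For instance, $Q^*$ is admissible.

\begin{lemma}\label{l:dense}
If $\J(\nu)<\infty$, there are admissible $Q^j\ge j^{-1}Q^*$ such that $\tau Q^j\to\nu$ and $\varlimsup_j\mc H(Q^j)\le\J(\nu)$.
\end{lemma}

\begin{proof}
Let $\J'(\nu)$ be the infimum of $\varliminf_j\mc H(Q^j)$ over all admissible sequences with $\tau Q^j\to\nu$. The functional $\J'$ is lower semicontinuous, subadditive and positively homogeneous. Since we can always add $j^{-1}Q^*$, it suffices to prove $\J'\le\J$. Write $\nu=\tau Q^\nu+\sigma\otimes\delta_0$. As $\J'(\tau Q^\nu)\le\mc H(Q^\nu)$, it remains to show that
\begin{equation}\label{e:slow}
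\J'(\sigma\otimes\delta_0)\le\xi\,\sigma(1/\rho).
\end{equation}
We may assume $\xi<\infty$. By \eqref{e:hj}, we can let $j\to\infty$ along a sequence on which $h_j/j\to\xi$. Let $\phi_j:=\phi(\,\cdot\,|\,j\le1/v<j+1)$. For a non-empty open set $B\subset\mc C$, put
\[
Q^j:=j^{-1}\big((\un B\bar m)\otimes\phi_j+(\un{B^c}\bar m)\otimes\phi_*\big).
\]
This measure has equal marginals and is admissible. Furthermore
\[
\tau Q^j\to(\rho\un B\bar m)\otimes\delta_0,\qquad \mc H(Q^j)\to\xi\,\bar m(B).
\]
Divide by $\bar m(\rho\un B)>0$, and let $B$ shrink to a point $c$. We obtain $\J'(\delta_{(c,0)})\le\xi/\rho(c)$. Hence \eqref{e:slow} holds if $\sigma$ has finite support.

For general $\sigma$, partition $\mc C$ into finitely many small Borel sets. Move the mass of each set to a point of its closure where $\rho$ is maximal. This does not increase $\sigma(1/\rho)$, and \eqref{e:slow} follows by lower semicontinuity.
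\end{proof}

\subsection{Change of measure}

\begin{prop}\label{p:lower}
Let $V\subset\mc M$ and $B\subset\mc C$ be open, with $B\ne\emptyset$, and let $\nu\in V$. Then
\[
\varliminf_{t\to\infty}\frac1t\log\sup_n\bbP(\nu_{t,n}\in V,\ c_{n+1}\in B)\ge-\J(\nu).
\]
\end{prop}

\begin{proof}
By Lemma~\ref{l:dense}, we may assume that $\nu=\tau Q$, where $Q$ is admissible and dominates a positive multiple of $Q^*$. Let $f:=dQ/d\widehat Q$. Let $\tilde\bbP$ be the law under which $x_0$ has law $Q_1/|Q|$ and the transitions are given by $f(x,y,v)K(x,dy)\phi(dv)$. Since $Q_1=Q_2$, the sequence $(z_n)$ is a stationary Markov chain with marginal $Q/|Q|$.

This chain is ergodic. Indeed, its invariant events are a.s.\ of the form $\{x_0\in A\}$ with $Q(x\in A,\,y\notin A)=0$. For such a set $\bar m(A\times A^c)=0$, so by (H3)
\[
m_*(A)=\int_Am_*(dx)K^n(x,A)\longrightarrow m_*(A)^2.
\]
Thus $m_*(A)\in\{0,1\}$, and we conclude because $Q_1=Q_2\ll m_*$.

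Let $n=\lfloor|Q|t\rfloor$. By the ergodic theorem, $\tilde\bbP$-a.s.,
\[
\nu_{t,n}\to\nu,\qquad \frac1t\sum_{i=1}^n\log f(z_i)\to\mc H(Q)=\J(\nu).
\]
Fix $\eps>0$ such that $V$ contains the ball of radius $2\eps$ around $\nu$. Let $V'$ be the ball of radius $\eps$. There are $t_0$ and a set $A\subset W_0$ with $m(A)>0$ such that, for all $x\in A$ and $t\ge t_0$,
\[
\tilde\bbP_x\Big(\nu_{t,n}\in V',\ \sum_{i=1}^n\log f(z_i)\le t(\J(\nu)+\eps)\Big)\ge\frac12.
\]
The density of $\tilde\bbP_x$ with respect to $\bbP_x$, on the first $n$ flights, is $\prod_{i\le n}f(z_i)$. Hence
\begin{equation}\label{e:tilt}
\bbP_x(\nu_{t,n}\in V')\ge\tfrac12e^{-t(\J(\nu)+\eps)},\qquad x\in A,\ t\ge t_0.
\end{equation}

Since $\bar m(B)>0$, there is $\eta>0$ such that $A':=\{x:\bbP_x(c_1\in B)>\eta\}$ has positive measure. By (H3), there is $r$ such that $K^r(x,A)$ and $K^r(x,A')$ are bounded away from zero on $W_0$. Now ask the particle to reach $A$ in $r$ flights, to perform $n$ flights as in \eqref{e:tilt}, to reach $A'$ in $r$ more flights, and then to choose a chord in $B$. Ask also that $v_i\ge v_*$ in the $2r$ connecting flights. These flights add a mass $O(1/t)$. For large $t$ we therefore get
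\[
\bbP(\nu_{t,n+2r}\in V,\ c_{n+2r+1}\in B)\ge C^{-1}e^{-t(\J(\nu)+\eps)},
\]
with $C$ independent of $t$. Let $t\to\infty$ and then $\eps\to0$.
\end{proof}

\begin{cor}\label{c:good}
The restriction of $\J$ to $\{|\nu|\le1\}$ has compact sublevel sets.
\end{cor}

\begin{proof}
By Proposition~\ref{p:lower}, $\J\ge b$ on every open set $V$ with $\varlimsup_t\frac1t\log\mathbf U_t(V)\le-b$. So Proposition~\ref{p:upper}(b) gives lower semicontinuity. Proposition~\ref{p:upper}(a), applied with $V=\{|\nu|<2\}\setminus\mc K$, gives precompactness.
\end{proof}

\subsection{Proof of Theorem~\ref{t:gen}}
Let $G$ be the profile along $(t_k)$; we write $t$ for $t_k$. By Corollary~\ref{c:good}, $\J(\nu)+G(u)$ is a good rate on $\mc A$. By Lemma~\ref{l:Phi}, $\Phi$ is continuous wherever this rate is finite, and its contraction under $\Phi$ is $\I_G$. Hence $\I_G$ is good. In view of \eqref{e:equiv}, we may use either $\mu_t$ or $\Phi(X_t)$ in each bound.

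\smallskip\noindent\emph{Upper bound.}
Since $v_{n+1}$ is independent of $\nu_{t,n}$, summing over the values $n$ of $N_t$ gives
\[
\bbP(\nu_{t,N_t}\in V,\ tv_{N_t+1}\in O)\le\mathbf U_t(V)\,\bbP(tv_1\in O).
\]
By Proposition~\ref{p:upper} and \eqref{e:local}, the laws of $X_t$ are exponentially tight and satisfy the local upper bound with rate $\J(\nu)+G(u)$ at every point of $\mc A$. So they satisfy the upper bound on closed sets. If $\mc B\subset\mc P$ is closed, every point of finite rate in the closure of $\Phi^{-1}(\mc B)$ lies in $\Phi^{-1}(\mc B)$. The upper bound with rate $\I_G$ follows.

\smallskip\noindent\emph{Lower bound.}
Let $\mc O\subset\mc P$ be open. Let $X=(\nu,c,\ell,u)$ be reduced, with $\Phi(X)\in\mc O$ and $\J(\nu)<\infty$.

Suppose first that $u<\infty$. Choose open neighbourhoods $V,B,O$ of $\nu,c,u$ such that, for all $(\nu',c',u')\in V\times B\times O$,
\[
\alpha':=1-|\nu'|>0,\quad \rho(c')>0,\quad \ell':=\frac{\alpha'u'}{\rho(c')}<1,\quad \Phi(\nu',c',\ell',u')\in\mc O.
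\]
On the event $\{\nu_{t,n}\in V,\ c_{n+1}\in B,\ tv_{n+1}\in O\}$ we have $0<t-S_n<\tau_{n+1}$. So $N_t=n$ and $\Phi(X_t)\in\mc O$. Therefore
\[
\bbP(\Phi(X_t)\in\mc O)\ge\sup_n\bbP(\nu_{t,n}\in V,\ c_{n+1}\in B)\ \bbP(tv_1\in O).
\]
By Proposition~\ref{p:lower} and \eqref{e:local}, the exponential rate of the right-hand side is at least $-\J(\nu)-G(u)$.

Suppose now that $u=\infty$, so that $|\nu|=1$. If $1-2\eps<|\nu_{t,n}|<1$, then $\mu_t-\int\Lambda_{z,1}\,\nu_{t,n}(dz)$ is a positive measure of mass less than $2\eps$. Hence, for $\eps$ small, there is a neighbourhood $V$ of $(1-\eps)\nu$ such that $\nu_{t,n}\in V$ implies $\mu_t\in\mc O$. We conclude by Proposition~\ref{p:lower}, since $\J((1-\eps)\nu)\le\J(\nu)$.

\smallskip\noindent\emph{Proof of \eqref{e:laplace}.}
As $\mc G$ is compact, it is enough to consider sequences with $G_{t_k}\to G$. By Varadhan's lemma, the first term in \eqref{e:laplace} then tends to $\sup(F-\I_G)$. We show that $s_k:=\sup(F-\I_{G_{t_k}})$ has the same limit.

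Let $X$ be reduced, with $\J(\nu)<\infty$. If $u<\infty$, take $u_k\to u$ with $G_{t_k}(u_k)\to G(u)$, and put $\ell_k:=\alpha u_k/\rho(c)$. Then $(\nu,c,\ell_k,u_k)$ is reduced for large $k$ and tends to $X$. If $u=\infty$, keep $X$ unchanged. In both cases
\[
\varliminf_ks_k\ge F(\Phi(X))-\J(\nu)-G(u),
\]
and so $\varliminf_ks_k\ge\sup(F-\I_G)$.

Conversely, pass to a subsequence realizing $\varlimsup_ks_k$. Take reduced points $X^k=(\nu^k,c^k,\ell^k,u^k)$ which achieve $s_k$ up to $1/k$. The numbers $\J(\nu^k)$ are bounded. By Corollary~\ref{c:good}, a further subsequence converges to some $X\in\mc A$ with $\J(\nu)\le\varliminf_k\J(\nu^k)$. Also $G(u)\le\varliminf_kG_{t_k}(u^k)$. Lemma~\ref{l:Phi} now gives $\varlimsup_ks_k\le F(\Phi(X))-\I_G(\Phi(X))$. \qed

\section{Optimality of the bounds}

A rate is determined by the large deviations principle it governs. Hence Theorem~\ref{t:gen} and Lemma~\ref{l:profile}(a) show that
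\begin{equation}\label{e:crit}
\begin{minipage}{0.85\textwidth}
$(\mathbf P_{t_k})$ satisfies a large deviations principle if and only if $\I_G$ is the same for all limit points $G$ of $(G_{t_k})$.
\end{minipage}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:main}]
In \eqref{e:IG}, take $\alpha_2=0$ and choose $\pi$ with $\Ent(\tilde\pi\,|\,\phi)<\infty$. The ratio $\ell/\alpha_3$ can take any value in $[0,\infty[$, so $\I_G$ determines $G$. By \eqref{e:crit}, the principle holds along $(t_k)$ if and only if $(G_{t_k})$ converges. The other statements are in Theorem~\ref{t:gen}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:opt}]
For fixed $\mu$, formula \eqref{e:IG} involves only one value of $G$. So Lemma~\ref{l:profile}(c) gives
\[
\I=\inf_{G\in\mc L(\phi)}\I_G,\qquad \hat\I=\sup_{G\in\mc L(\phi)}\I_G.
\]
Both functionals are good. For $\hat\I$ this holds because it is a supremum of good rates. For $\I$, it follows from Corollary~\ref{c:good} and Lemma~\ref{l:Phi}, whose proof only uses $G(u)\ge\xi/u$.

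Given an open or a closed set, choose times which realize the relevant $\varliminf$ or $\varlimsup$ and have a profile. Theorem~\ref{t:main} then yields the lower bound with rate $\hat\I$ and the upper bound with rate $\I$.

Conversely, let $G$ be the profile along $(t_k)$. Then $\I_G(\mu)$ is the limit of the decay rates along $(t_k)$ of balls shrinking to $\mu$, as in \eqref{e:local}. Hence every rate in a lower bound for $(\mathbf P_t)$ is at least $\I_G$, and every rate in an upper bound is at most $\I_G$. Optimizing over $G$ proves the first two claims. For the last one, note that $\hat G(u)$ and $\bar\xi/u$ can differ only at $u=0$, where their values are $\hat\xi\cdot\infty$ and $\bar\xi\cdot\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:box}]
By Theorem~\ref{t:gen} and \eqref{e:crit}, we have to find which values of $G\in\mc L(\phi)$ are determined by $\I_G$.

Let $u\in\,]0,\infty[$. Fix $c=(x,y)$ with $\kappa(c)>0$, and $\alpha\in\,]0,1[$ so small that $\ell:=\alpha u/\rho(c)<1$. Let $\nu$ be the multiple of $\tau Q^*$ with mass $1-\alpha$, and put $\mu:=\Phi(\nu,c,\ell,u)$. Consider any reduced $(\nu',c',\ell',u')$ with image $\mu$ and $\J(\nu')<\infty$. Let $\sigma\otimes\delta_0$ be the restriction of $\nu'$ to $\{v=0\}$. Comparing the parts of zero velocity, we find
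\begin{equation}\label{e:zero}
\int\Lambda_{(c'',0),1}\,\sigma(dc'')+\alpha'\Lambda_{(c',0),\ell'}=\alpha\Lambda_{(c,0),\ell}.
\end{equation}
The right-hand side is supported by a segment which meets $\partial D$ only at $x$. Every chord has both ends on $\partial D$, so $\sigma$ is carried by $\{(x,x)\}$. The right-hand side has no atom, so $\sigma=0$. It follows that $\alpha'=\alpha$, that $c'$ starts from $x$, and that $\ell'\rho(c')=\ell\rho(c)$. Hence $u'=u$. We conclude that $\I_G(\mu)=b+G(u)$, with a finite constant $b$ independent of $G$.

Now let $u=0$. Suppose that $(x,x)\notin\mc C$ for some $x$. Since $\mc C$ is closed and $W_0$ is dense, we can take $x\in W_0$. Repeat the above construction with $\ell=0$. In \eqref{e:zero}, $\sigma$ is again carried by $\{(x,x)\}$, hence vanishes, and $u'=0$. So $\I_G$ determines $G(0)$.

Suppose instead that $\mc C$ contains the diagonal. A reduced point $(\nu,(x,y),0,0)$ has the same image as $(\nu+\alpha\delta_{(x,x,0)},(x,y),0,\infty)$. The cost of the latter is $\J(\nu)+\xi\cdot\infty\le\J(\nu)+G(0)$. So the points with $u=0$ can be omitted in \eqref{e:IGbox}, and $G(0)$ plays no role.

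This proves the criterion for sequences. The last statement follows from Lemma~\ref{l:profile}(c): if $\xi=\bar\xi$ the only profile is $\xi/u$, and if $\xi<\bar\xi$ there are two profiles which differ at $u=1$.
\end{proof}

\section{The set of limit rates}

In this section we prove Theorem~\ref{t:limit} and Corollary~\ref{c:univ}. Let $R_s(u,h):=(su,h/s)$, so that $E(\Theta_sG)=R_sE(G)$. Every epigraph contains the two sides $\{u=\infty\}$ and $\{h=\infty\}$ of the square. For $\eta\in\,]0,1[$, the intervals $[0,\eta]$ and $[1/\eta,\infty]$ have diameter at most $\eta$ in our metric.

\subsection{Necessity}
By Lemma~\ref{l:profile}, $\mc L(\phi)$ is non-empty, compact and invariant, and it satisfies \eqref{e:star}. The same lemma and the compactness of $\mc G$ give, as $t\to\infty$,
\[
d(G_t,\mc L(\phi))\to0,\qquad \sup_{s\in[2,4]}d(G_{st},\Theta_sG_t)\to0.
\]
Given $G,G'\in\mc L(\phi)$, choose $t$ large and $t'\ge2t$ with $G_t$ close to $G$ and $G_{t'}$ close to $G'$. Write $t'/t=s^n$ with $s\in[2,4]$. For $0<i<n$, let $G^i$ be a point of $\mc L(\phi)$ nearest to $G_{s^it}$. Since $\Theta$ is uniformly continuous on $[2,4]\times\mc G$, this is the required chain.

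\subsection{A shadowing lemma}
Let $\mc L$ satisfy the conditions of Theorem~\ref{t:limit}. Concatenate finer and finer chains through a dense sequence of $\mc L$, visiting each of its points infinitely often. We obtain $G^n\in\mc L$ and $s_n\in[2,4]$ such that $d(\Theta_{s_n}G^{n-1},G^n)\to0$ and the set of limit points of $(G^n)$ is $\mc L$. Put $t_n:=s_1\cdots s_n$ and $E_n:=E(G^n)$. By uniform continuity, for each fixed $L$,
\begin{equation}\label{e:pseudo}
\max_{|j-n|\le L}d\big(R_{t_j/t_n}E_n,\,E_j\big)\to0\qquad\text{as }n\to\infty.
\end{equation}

An atom of $\phi$ at $v$ with mass $e^{-h}$ is seen at time $t$ as the point $R_t(v,h)$. We need atoms which reproduce a given point of $E_n$ at time $t_n$ without spoiling the picture at any other time. The difficulty is with points near $u=0$, which stay visible for arbitrarily long.

\begin{lemma}\label{l:shadow}
For every $\eta\in\,]0,1[$ there is $n_0(\eta)$ with the following property. If $n\ge n_0(\eta)$ and $\omega\in E_n\cap[0,1/\eta]^2$, then there is $\omega^*\in\,]0,\infty[^2$ such that
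\[
d(R_{t_n}\omega^*,\omega)\le2\eta,\qquad d(R_{t_j}\omega^*,E_j)\le2\eta\quad\text{for all }j\ge1.
\]
\end{lemma}

\begin{proof}
Let $\xi_0:=\inf_{G\in\mc L}G(1)$. Choose an integer $L$ with $2^L\ge2\eta^{-2}$, and $\beta\in\,]0,4^{-L}\eta/2]$. If $\xi_0>0$, we also require $\beta\le\xi_0\eta$. Then choose $L'\ge L$ with $2^{L'}\beta\ge1/\eta$. Let
\[
\mathbb B:=[0,\eta]^2,\qquad \mathbb B':=[\eta/8,\eta]\times[0,\eta].
\]
Take $n_0$ so large that, for $n\ge n_0$, the error in \eqref{e:pseudo} with $L'$ in place of $L$ is smaller than $\eta$, and smaller than the distance from $[0,\eta/2]^2$ to the complement of $\mathbb B$.

Write $\omega=(u,h)$. Replacing $h$ by $\max(h,\eta)$ keeps $\omega$ in $E_n$ and moves it by at most $\eta$. So we assume $\eta\le h\le1/\eta$, and we look for $\omega^*$ with $d(R_{t_n}\omega^*,\omega)\le\eta$. We shall take $\omega^*=(v,t_nh)$ for a suitable $v$. Then
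\[
\omega_j:=R_{t_j}\omega^*=(t_jv,\ ht_n/t_j).
\]
This point is within $\eta$ of $E_j$ whenever one of its coordinates is at least $1/\eta$. In particular, this is so for $j\le n-L$.

\smallskip\noindent\emph{Case $u\ge\beta$.}
Take $v=u/t_n$. For $|j-n|\le L'$ we apply \eqref{e:pseudo}. For $j\ge n+L'$ we have $t_jv\ge1/\eta$.

\smallskip\noindent\emph{Case $u<\beta$.}
If $\xi_0>0$, then invariance and \eqref{e:star} give $h\ge G^n(u)\ge\xi_0/u>1/\eta$, which is impossible. Hence $\xi_0=0$. By invariance, some $G\in\mc L$ satisfies $G(\eta/2)<\eta/2$. As $G$ is a limit point of $(G^j)$, the set $E_j$ meets $\mathbb B'$ for infinitely many $j$. Let $j^*$ be the first such index with $j^*\ge n+L$.

We claim that $E_j$ meets $\mathbb B$ for all $n+L\le j\le j^*$. For $j=n+L$ this follows from \eqref{e:pseudo}, because $R_{t_{n+L}/t_n}\omega\in[0,\eta/2]^2$. Suppose that it holds for some $j<j^*$. A point of $E_j\cap\mathbb B$ is not in $\mathbb B'$, so its first coordinate is less than $\eta/8$. Its image under $R_{s_{j+1}}$ then lies in $[0,\eta/2]^2$, and therefore $E_{j+1}$ meets $\mathbb B$. The claim follows by induction.

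Choose $\omega'=(u',h')\in E_{j^*}\cap\mathbb B'$, and set $v:=u'/t_{j^*}$. There are four ranges of $j$ to check.
\begin{itemize}
\item If $|j-n|\le L$, then $\omega_j$ and $R_{t_j/t_n}\omega$ have the same second coordinate, and their first coordinates lie in $[0,\eta]$. So they are within $\eta$ of each other, and \eqref{e:pseudo} applies. For $j=n$ this also gives $d(\omega_n,\omega)\le\eta$.
\item If $n+L\le j\le j^*$, then $\omega_j\in\mathbb B$, and we use the claim.
\item If $j^*\le j\le j^*+L'$, then $\omega_j$ and $R_{t_j/t_{j^*}}\omega'$ have the same first coordinate, and their second coordinates lie in $[0,\eta]$. We apply \eqref{e:pseudo} at the index $j^*$.
\item If $j\ge j^*+L'$, then $t_jv\ge2^{L'}\eta/8\ge2^{L'}\beta\ge1/\eta$.\qedhere
\end{itemize}
\end{proof}

\subsection{Sufficiency}
Let $\eta_n\downarrow0$ so slowly that, for all $n$ from some $n_1$ on, we have $n\ge n_0(\eta_n)$ and every subset of $[0,\infty]^2$ has an $\eta_n$-net of at most $n$ points. Take such a net of $E_n\cap[0,1/\eta_n]^2$. Let $P_n$ be the set of points $\omega^*$ which Lemma~\ref{l:shadow} assigns to its elements. Add the point $(1,1)$ to $P_{n_1}$, so that $P:=\bigcup_nP_n$ is not empty. Define
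\[
\phi:=\frac1{C_0}\sum_{n\ge n_1}n^{-3}\sum_{(v,h)\in P_n}e^{-h}\,\delta_v,
\]
where $C_0$ is the normalizing constant. It is finite because $\sum_nn^{-3}\#P_n<\infty$. We have
\begin{equation}\label{e:noextra}
\sup_{\omega\in P}d(R_{t_j}\omega,E_j)\to0\qquad\text{as }j\to\infty.
\end{equation}
Indeed, for any $N>n_1$, the points of $\bigcup_{n\ge N}P_n$ contribute at most $2\eta_N$. For each of the finitely many other points, $R_{t_j}\omega$ tends to $(\infty,0)$, which belongs to every $E_j$.

Suppose that $G^n\to G$ along a subsequence. We show that $G$ is the profile of $\phi$ along the corresponding times $t_n$.

Let $O\subset[0,\infty]$ be closed, and let $0\le b<\inf_OG$. The compact set $O\times[0,b]$ is disjoint from $E(G)$. By \eqref{e:noextra}, for large $n$, every $(v,h)\in P$ with $t_nv\in O$ satisfies $h>bt_n$. Hence $\bbP(t_nv_1\in O)\le Ce^{-bt_n}$, which is the upper bound.

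Next let $O$ be a neighbourhood of a point $u<\infty$ with $G(u)<\infty$. Then $(u,G(u))$ is a limit of points of $E_n\cap[0,1/\eta_n]^2$, hence a limit of points of $R_{t_n}P_n$. Therefore
\[
\bbP(t_nv_1\in O)\ge C_0^{-1}n^{-3}e^{-t_n(G(u)+o(1))}.
\]
As $t_n\ge2^n$, this is the lower bound at $u$. At $u=\infty$ the lower bound is trivial.

It follows that $\mc L\subset\mc L(\phi)$. Conversely, every sequence of times has a subsequence of the form $s'_kt_{n_k}$, with $s'_k\to s\in[1,4]$ and $G^{n_k}\to G\in\mc L$. By Lemma~\ref{l:profile}(b), its profile is $\Theta_sG\in\mc L$. This completes the proof of Theorem~\ref{t:limit}. \qed

\begin{proof}[Proof of Corollary~\ref{c:univ}]
The set $\mc L:=\{G\in\mc G:G(u)\ge\xi_0/u\text{ for all }u\}$ is non-empty, compact and invariant, and it satisfies \eqref{e:star}. To prove that it is chain transitive, it is enough to join two elements of a dense subset.

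Consider the elements of $\mc L$ which are infinite on $[0,\infty[$, except at finitely many points of $]0,\infty[$ where they are positive. They are dense in $\mc L$: take a finite net of an epigraph and move its points slightly up and to the right. For two such elements $G,G'$, put $H_n:=\min(G,\Theta_{2^{-n}}G')\in\mc L$. Then $H_n\to G$, and
\[
\Theta_{2^n}H_n=\min(\Theta_{2^n}G,G')\to G'.
\]
So $G,\ \Theta_2H_n,\ \dots,\ \Theta_{2^{n-1}}H_n,\ G'$ is a chain whose errors tend to zero as $n\to\infty$.

By Theorem~\ref{t:limit}, $\mc L=\mc L(\phi)$ for some $\phi$. Lemma~\ref{l:profile}(c) gives $\xi=\xi_0$, and Theorem~\ref{t:main} concludes the proof.
\end{proof}

\end{document}
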